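# A SHORT PROOF OF THE PHASE TRANSITION FOR COMPETITION INTERFACES

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of a theorem of Ferrari, Martin and Pimentel on two clusters competing in exponential last-passage percolation. If the initially vacant region is asymptotically a cone, the interface between the clusters has a limiting direction almost surely. The direction is an explicit constant when the cone opens by at least $180°$. For narrower cones it lies in an explicit fan, and its law is explicit for random-walk boundaries. The proof minimizes a stationary solution of the last-passage recursion along the initial boundary. From the minimizer it builds a path which has a prescribed direction and stays in one cluster. It needs no shape theorem, no estimate on finite geodesics, no Busemann limit and no result about the exclusion process.

**1. Introduction.** When two clusters grow into the same vacant region of the plane, they leave behind a curve separating their territories. In the corner growth model with exponential weights, this *competition interface* also records the trajectory of a second-class particle in the totally asymmetric simple exclusion process (TASEP) [8].

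In this model a vacant site of $\mathbb Z^2$ waits for its left and lower neighbors to be occupied. After a further exponential time it is taken by the cluster of the neighbor that was occupied last. Ferrari, Martin and Pimentel [7] proved that the interface has an almost sure direction whenever the two halves of the initial boundary have asymptotic slopes, and they found a phase transition in the behavior of this direction. These are Theorems 1 and 2 of [7]. We reprove both under the same hypotheses. We do not treat the fluctuation results of that paper.

Some cases were known before [7]. For narrow cones with random-walk boundaries, Ferrari and Kipnis [6] found the limit law of the speed of the second-class particle, and Mountford and Guiol [10] proved almost sure convergence. Ferrari and Pimentel [8] treated the quadrant by means of geodesics. The deterministic phase also follows from Seppäläinen [13].

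For a general boundary, the difficulty has been to control where the optimal path to a distant site begins and how far it wanders. In [7] this takes a moderate deviation bound for passage times, a sublinear bound on the starting point, and a version of Newman's straightness argument [11] that is uniform in the starting point. A point to half-line shape theorem and the result of [6] then identify the limit. Cator and Pimentel [4] later expressed the law of the direction through Busemann functions, that is, limits of differences of passage times. They still control the starting point by the key proposition of [7]. The softer approach of Georgiou, Rassoul-Agha and Seppäläinen [9] (see also [15]) treats the quadrant. It uses the shape theorem and a family of Busemann functions that is monotone in the direction.

Our argument never examines the optimal path to a given site. Suppose that a function $b$ is related to the weights by
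$$X(z)=\min\{b(z+e_1),b(z+e_2)\}-b(z).$$
Apart from its last weight, a directed path collects at most the increase of $b$ along it. The path that always steps to the smaller value of $b$ collects exactly this much. Start that path from the boundary site where $b$ is smallest. Then no path from the boundary can beat it, so it stays in one cluster forever, and the interface cannot cross it. When the cone opens by at most $180°$, we obtain such barriers in a dense set of directions, and so the interface cannot oscillate. Wider cones are handled by the same paths, started far out along the boundary.

Several ingredients are borrowed. The functions $b$ come from the stationary model of Balázs, Cator and Seppäläinen [2] (see also [14]), whose short construction we include. The paths are the cocycle geodesics of [9]. Reading their direction from the linear growth of $b$, and trapping a path between directed geodesics, are ideas found in [9] and in Damron and Hanson [5]. Here we compare two stationary solutions with each other, where those papers compare one with the limit shape. The comparison of extrema over the two halves of the boundary is the criterion of [4], where it is also used to recover the uniform law. What we add is the observation that this criterion directly produces a barrier, by a one-line inequality. This is what removes the estimates and limit theorems listed above.

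Related results include the direction of interfaces in the directed landscape [12]. For partially asymmetric exclusion, the almost sure speed from step data is obtained in [1], and the limit law from general rarefaction data in [3]. None of these is used here.

Section 2 defines the model and states the results. Section 3 proves Theorems 1 and 2. Section 4 is a short complement on the speed of the interface.

**2. Definitions and results.**

2.1. *Last-passage percolation and the interface.* Write $z=(z(1),z(2))$, $|z|=|z(1)|+|z(2)|$, $e_1=(1,0)$ and $e_2=(0,1)$. Order $\mathbb R^2$ coordinatewise. Let $\mathrm{Exp}(r)$ denote the exponential law of rate $r$, and let $X(z)$, $z\in\mathbb Z^2$, be independent $\mathrm{Exp}(1)$ weights. For $x\le z$, let $T(x\to z)$ be the largest total weight, endpoints included, of a path from $x$ to $z$ with steps $e_1$ and $e_2$. A *down-right path* has steps $e_1$ and $-e_2$.

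Fix integers $0>\alpha_1\ge\alpha_2\ge\cdots$ and $0>\beta_1\ge\beta_2\ge\cdots$. The initially occupied set is
$$\Gamma_0=\{(m,k):m,k\le0\}\cup\{(m,k):k>0,\ m\le\alpha_k\}\cup\{(m,k):m>0,\ k\le\beta_m\}.$$
Its boundary $\gamma_0=\{z\in\Gamma_0:z+(1,1)\notin\Gamma_0\}$ is a down-right path through $(-1,0)$, $(0,0)$ and $(0,-1)$. Put $d_\sigma=\sigma/(1-\sigma)$ for $\sigma\in[0,1]$, with $d_1=\infty$. The hypothesis on $\gamma_0$ is that, for some $\lambda\in(0,1]$ and $\rho\in[0,1)$,
$$\lim_{k\to\infty}\frac{\alpha_k}{k}=-\frac1{d_\lambda},\qquad \lim_{m\to\infty}\frac{\beta_m}{m}=-d_\rho. \tag{2.1}$$
The vacant cone opens by less than $180°$ exactly when $\lambda>\rho$.

The clusters grow from the sites $A_k=(\alpha_k+1,k)$, $k\ge1$, and $B_m=(m,\beta_m+1)$, $m\ge1$. Define
$$G^1(z)=\max_{k:\,A_k\le z}T(A_k\to z),\qquad G^2(z)=\max_{m:\,B_m\le z}T(B_m\to z),\qquad G=\max\{G^1,G^2\},$$
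where an empty maximum is $0$. The clusters are $\Gamma^1=\{G^1>G^2\}$ and $\Gamma^2=\{G^2>G^1\}$. Almost surely distinct paths have distinct weights, so these sets partition $\mathbb Z^2\setminus\Gamma_0$.

The competition interface is the path given by $\phi_0=(0,0)$ and
$$\phi_{n+1}=\operatorname*{arg\,min}_{z\in\{\phi_n+e_1,\ \phi_n+e_2\}}G(z).$$
It separates the clusters: for $z\ge0$ with $|z|=n+1$,
$$z\in\Gamma^1\iff z(1)\le\phi_n(1). \tag{2.2}$$
This follows by induction on $n$. The positive vertical axis lies in $\Gamma^1$ and the positive horizontal axis lies in $\Gamma^2$. Each $z\ge(1,1)$ belongs to the cluster of whichever of $z-e_1$, $z-e_2$ has the larger value of $G$. Given (2.2), the only such site with $|z|=n+2$ whose predecessors are in different clusters is $\phi_n+(1,1)$. It lies in $\Gamma^1$ exactly when $\phi_{n+1}=\phi_n+e_1$.

THEOREM 1 (Ferrari, Martin and Pimentel). *Assume (2.1). Almost surely there is an angle $\theta\in[0,\pi/2]$, possibly random, such that*
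$$\frac{\phi_n}{\|\phi_n\|_2}\to(\cos\theta,\sin\theta).$$

Let $\nu_{\lambda,\rho}$ be the law of the following random boundary, taken independent of the weights. One half leaves $(-1,0)$ by steps that go up with probability $\lambda$ and left otherwise. The other half leaves $(0,-1)$ by steps that go down with probability $\rho$ and right otherwise. All steps are independent, so (2.1) holds almost surely.

THEOREM 2 (Ferrari, Martin and Pimentel). *Assume (2.1).*

(a) *If $\lambda\le\rho$, then almost surely $\tan\theta=d_\lambda d_\rho=\dfrac{\lambda\rho}{(1-\lambda)(1-\rho)}$.*

(b) *If $\lambda>\rho$, then almost surely $d_\rho^2\le\tan\theta\le d_\lambda^2$.*

(c) *If $\lambda>\rho$ and $\gamma_0$ has law $\nu_{\lambda,\rho}$, then $\tan\theta=\bigl(\frac{1-U}{1+U}\bigr)^2$, where $U$ is uniform on $[1-2\lambda,1-2\rho]$.*

2.2. *Speed and second-class particles.* Put $\psi(t)=\phi_n$ for $G(\phi_n)\le t<G(\phi_{n+1})$. Define $V\in[0,1]$ by $\tan\theta=d_V^2$.

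THEOREM 3. *Assume (2.1). Almost surely $\psi(t)/t\to q$ as $t\to\infty$, where*
$$q=\begin{cases}\bigl((1-V)^2,\ V^2\bigr)&\text{if }\lambda>\rho,\\ \bigl((1-\lambda)(1-\rho),\ \lambda\rho\bigr)&\text{if }\lambda\le\rho.\end{cases}$$

Under the coupling of [8] (see [7], Proposition 2.2), the position of the TASEP second-class particle at time $t$ is the first coordinate of $\psi(t)$ minus the second. Theorems 2 and 3 thus translate into the strong law of [7] for that particle, with speed $1-2V$ if $\lambda>\rho$ and $1-\lambda-\rho$ otherwise. The coupling plays no part in our proofs.

**3. Barriers for the interface.** For $\sigma\in(0,1)$ and $u\in\mathbb R^2$, put
$$\ell_\sigma(u)=\frac{u(1)}{1-\sigma}+\frac{u(2)}{\sigma},\qquad v_\sigma=\bigl((1-\sigma)^2,\sigma^2\bigr).$$
The vector $v_\sigma$ has slope $d_\sigma^2$, and $\ell_\sigma(v_\sigma)=1$. The *increment* of a function $b$ on the edge $\{z,z+e_i\}$ is $b(z+e_i)-b(z)$. The following standard lemma is proved in Section 3.1.

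LEMMA 3.1. *For each $\sigma\in(0,1)$, the weights can be coupled with a random function $b_\sigma:\mathbb Z^2\to\mathbb R$ with the following properties.*

(i) *$X(z)=\min\{b_\sigma(z+e_1),b_\sigma(z+e_2)\}-b_\sigma(z)$ for all $z$.*

(ii) *Along any fixed down-right path the increments of $b_\sigma$ are independent. Their law is $\mathrm{Exp}(1-\sigma)$ on horizontal edges and $\mathrm{Exp}(\sigma)$ on vertical edges.*

(iii) *Almost surely $b_\sigma(z)=\ell_\sigma(z)+o(|z|)$ as $|z|\to\infty$ in $\mathbb Z^2$.*

Let $D=(\mathbb Q\cup\{\lambda,\rho\})\cap(0,1)$. We realize all the $b_\sigma$, $\sigma\in D$, on one probability space, for instance as conditionally independent given the weights. Nothing else about their joint law is needed. We discard the null set on which (iii) fails for some $\sigma\in D$. Define
$$M_1(\sigma)=\inf_{k\ge1}b_\sigma(A_k),\qquad M_2(\sigma)=\inf_{m\ge1}b_\sigma(B_m),$$
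$$\underline W=\liminf_{n\to\infty}\frac{\phi_n(2)}{\phi_n(1)},\qquad \overline W=\limsup_{n\to\infty}\frac{\phi_n(2)}{\phi_n(1)}.$$
Theorem 1 says that $\underline W=\overline W$ in $[0,\infty]$. The main step is the next proposition, which does not require (2.1).

PROPOSITION 3.1. *Almost surely, the following hold for all $\sigma\in D$.*

(a) *If $M_1(\sigma)<M_2(\sigma)$, then $\overline W\le d_\sigma^2$.*

(b) *If $M_2(\sigma)<M_1(\sigma)$, then $\underline W\ge d_\sigma^2$.*

(c) *$M_1(\sigma)\ne M_2(\sigma)$, unless both equal $-\infty$.*

Below, "by symmetry" refers to reflection in the diagonal. This exchanges the clusters, inverts slopes and replaces $(\lambda,\rho,\sigma)$ by $(1-\rho,1-\lambda,1-\sigma)$.

3.1. *Stationary solutions.*

PROOF OF LEMMA 3.1. Let $I\sim\mathrm{Exp}(1-\sigma)$ and $J\sim\mathrm{Exp}(\sigma)$ be independent. By lack of memory, $\min\{I,J\}$ is $\mathrm{Exp}(1)$ and independent of $I-J$. So if $X\sim\mathrm{Exp}(1)$ is independent of $(I,J)$, then
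$$\bigl(X+(I-J)^+,\ X+(J-I)^+\bigr)\overset{d}{=}(I,J). \tag{3.1}$$

We first construct $b=b_\sigma$, up to an additive constant, on $Q_N=\{z\le(N,N)\}$. On the down-right path bounding $Q_N$, take increments as in (ii), independent of the weights. Then (i) determines $b$ recursively on the rest of $Q_N$.

Attach $X(z)$ to the unit square with lower-left corner $z$. If $I$ and $J$ are the increments on its top and right sides, then by (i) the increments on its bottom and left sides are the left-hand side of (3.1). Now move the bounding path across one square at a time, each time replacing a top and a right side by a left and a bottom side. By (3.1) and induction, the increments on the current path are distributed as in (ii), and they are independent of the weights of the squares not yet crossed.

Every finite down-right path in $Q_N$ is part of a path reached in finitely many moves, so (ii) holds in $Q_N$. Moreover, any finite piece of the boundary of $Q_{N-1}$ is reached without crossing a square of $Q_{N-1}$. Hence the weights and increments in $Q_{N-1}$ have the same joint law in the constructions for $N$ and for $N-1$. Kolmogorov's extension theorem gives (i) and (ii) on $\mathbb Z^2$. We normalize by $b(0,0)=0$.

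For (iii), join the origin to $z$ by a horizontal segment and a vertical segment. On each, $b$ changes by plus or minus a sum of at most $|z|$ i.i.d. exponential variables, and the total change has mean $\ell_\sigma(z)$. Chernoff's bound gives
$$\mathbb P\bigl(|b(z)-\ell_\sigma(z)|>\varepsilon|z|\bigr)\le4e^{-c|z|}$$
with $c=c(\varepsilon,\sigma)>0$. The Borel–Cantelli lemma finishes the proof. $\square$

3.2. *Rays.* The *$\sigma$-ray* from $x$ is the infinite path that starts at $x$ and steps from each site $y$ to whichever of $y+e_1$, $y+e_2$ has the smaller value of $b_\sigma$. Ties go to $y+e_1$.

By Lemma 3.1(i), $X(y)\le b_\sigma(y+e_i)-b_\sigma(y)$, with equality for the step taken by a ray. Summing along paths gives, for $x\le z$,
$$T(x\to z)\le X(z)+b_\sigma(z)-b_\sigma(x),\quad\text{with equality if $z$ is on the $\sigma$-ray from $x$.} \tag{3.2}$$
This already forces rays to be asymptotically straight, even when the starting point moves.

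LEMMA 3.2. *Let $\sigma\in D$, let $w$ be a positive multiple of $v_\sigma$, and let $x_n$ be sites with $x_n/n\to x\in\mathbb R^2$. Let $z_n$ be the site reached by the $\sigma$-ray from $x_n$ after $\lfloor n|w|\rfloor$ steps. Then $z_n/n\to x+w$.*

PROOF. Let $u$ be a limit point of the bounded sequence $(z_n-x_n)/n$. Then $u\ge0$ and $|u|=|w|$. For every $\tau\in D$, (3.2) gives
$$b_\sigma(z_n)-b_\sigma(x_n)=T(x_n\to z_n)-X(z_n)\le b_\tau(z_n)-b_\tau(x_n).$$
Divide by $n$ and use Lemma 3.1(iii) to get $\ell_\sigma(u)\le\ell_\tau(u)$. Since $D$ is dense, the function $\tau\mapsto\ell_\tau(u)$ on $(0,1)$ has a minimum at $\sigma$. Its derivative there is $u(1)/(1-\sigma)^2-u(2)/\sigma^2$, which must vanish. So $u$ is a multiple of $v_\sigma$, and $u=w$. $\square$

LEMMA 3.3. *If $z_n/n\to u\in(0,\infty)^2$ and $z_n\in\Gamma^1$ for all large $n$, then $\overline W\le u(2)/u(1)$.*

PROOF. Fix $0<c<1/|u|$. For large $n$, the site $y=z_{\lfloor cn\rfloor}$ lies in $\Gamma^1$ and satisfies $y\ge0$ and $|y|\le n$. By (2.2), $\phi_n(1)\ge\phi_{|y|-1}(1)\ge y(1)$. Letting $n\to\infty$ and then $c\uparrow1/|u|$ gives $\liminf\phi_n(1)/n\ge u(1)/|u|$. Since $|\phi_n|=n$, this is the claim. $\square$

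PROOF OF PROPOSITION 3.1. (a) Choose $k$ with $b_\sigma(A_k)<M_2(\sigma)$. For every $z\ge(1,1)$ on the $\sigma$-ray from $A_k$, (3.2) gives
$$G^1(z)\ \ge\ X(z)+b_\sigma(z)-b_\sigma(A_k)\ >\ X(z)+b_\sigma(z)-M_2(\sigma)\ \ge\ G^2(z).$$
So all these sites lie in $\Gamma^1$. By Lemma 3.2 with $x_n=A_k$ for all $n$, the ray has direction $v_\sigma$. Lemma 3.3 then gives $\overline W\le d_\sigma^2$. Part (b) follows by symmetry.

(c) Put
$$Y_i=b_\sigma(1,1)-M_i(\sigma),\qquad i=1,2. \tag{3.3}$$
Split the down-right path $\gamma_0+(1,1)$ at $(1,1)$. Its upper half runs left to $A_1$, then one step up and left to $A_2$, and so on. Since $b_\sigma$ is increasing, $M_1(\sigma)$ is the infimum of $b_\sigma$ over this half. Likewise $M_2(\sigma)$ is the infimum over the lower half. By Lemma 3.1(ii), $Y_1$ and $Y_2$ are independent.

Also, $Y_1$ is the exponential increment on the edge $\{(0,1),(1,1)\}$ plus an independent variable with values in $[0,\infty]$. So $Y_1$ has no finite atom, and $\mathbb P(Y_1=Y_2<\infty)=0$. $\square$

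3.3. *Proofs of the laws of large numbers.* By (2.1) and Lemma 3.1(iii), for $\sigma\in D$,
$$\frac{b_\sigma(A_k)}{k}\to\frac{\lambda-\sigma}{\lambda\sigma(1-\sigma)},\qquad \frac{b_\sigma(B_m)}{m}\to\frac{\sigma-\rho}{(1-\rho)\sigma(1-\sigma)}. \tag{3.4}$$

PROOF OF THEOREMS 1 AND 2(a), (b) FOR $\lambda\ge\rho$. Let $\sigma\in D\setminus\{\lambda,\rho\}$. By (3.4), $M_1(\sigma)$ is finite exactly when $\sigma<\lambda$, and $M_2(\sigma)$ is finite exactly when $\sigma>\rho$. Since $\lambda\ge\rho$, at least one of them is finite. Proposition 3.1 then shows that $d_\sigma^2$ is not in the open interval $(\underline W,\overline W)$. These numbers $d_\sigma^2$ are dense in $(0,\infty)$, so $\underline W=\overline W$. This proves Theorem 1.

If $\sigma>\lambda$, then $M_1(\sigma)=-\infty<M_2(\sigma)$, so $\tan\theta\le d_\sigma^2$. Similarly $\tan\theta\ge d_\sigma^2$ if $\sigma<\rho$. Hence $d_\rho^2\le\tan\theta\le d_\lambda^2$, where the lower bound is trivial if $\rho=0$ and the upper bound is trivial if $\lambda=1$. This gives Theorem 2(b), and Theorem 2(a) for $\lambda=\rho$. $\square$

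This proof is unchanged if the limits in (2.1) and (3.4) are replaced by lower limits. For $\lambda>\rho$ that is the rarefaction condition of [4], where it is remarked that the argument of [7] can be adapted to it.

For the remaining case we record two upper bounds. Lemma 3.1(i) and (iii) imply $X(z)=o(|z|)$. In the definition of $G^1(z)$ only indices $k\le z(2)$ occur, and in that of $G^2(z)$ only $m\le z(1)$. So (3.2) and (3.4) give, for $\sigma\in D$, as $|z|\to\infty$ with $z\ge0$,
$$\begin{aligned}G^1(z)&\le\ell_\sigma(z)+o(|z|)&&\text{if }\sigma\le\lambda,\\ G^2(z)&\le\ell_\sigma(z)+o(|z|)&&\text{if }\sigma\ge\rho.\end{aligned} \tag{3.5}$$

PROOF OF THEOREMS 1 AND 2(a) FOR $\lambda<\rho$. Here $\lambda,\rho\in D$. Let $a=\lim A_n/n=(-1/d_\lambda,1)$. As $t$ increases from $0$, the point $a+tv_\lambda$ enters the positive quadrant through the vertical axis, and its slope then tends to $d_\lambda^2$. So for any $r>d_\lambda^2$ there is a positive multiple $w$ of $v_\lambda$ such that $u=a+w$ lies in $(0,\infty)^2$ and $u(2)/u(1)=r$.

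Follow the $\lambda$-ray from $A_n$ for $\lfloor n|w|\rfloor$ steps, and call the endpoint $z_n$. By Lemma 3.2, (3.2) and (3.4),
$$\frac{z_n}{n}\to u,\qquad G^1(z_n)\ge b_\lambda(z_n)-b_\lambda(A_n)=n\ell_\lambda(u)+o(n). \tag{3.6}$$
By (3.5), $G^2(z_n)\le n\ell_\rho(u)+o(n)$. Now take $r>d_\lambda d_\rho$, which is allowed since $d_\rho>d_\lambda$. Then
$$\ell_\lambda(u)-\ell_\rho(u)=\frac{(\rho-\lambda)\,u(1)}{\lambda\rho}\,(r-d_\lambda d_\rho)>0.$$
So $z_n\in\Gamma^1$ for large $n$, and Lemma 3.3 gives $\overline W\le r$. Hence $\overline W\le d_\lambda d_\rho$. By symmetry $\underline W\ge d_\lambda d_\rho$. $\square$

PROOF OF THEOREM 2(c). Take $\gamma_0$ independent of the weights and of the functions $b_\sigma$, so that everything above applies conditionally on $\gamma_0$. Fix $\sigma\in D\cap(\rho,\lambda)$. The variables $Y_1$ and $Y_2$ of (3.3) remain independent, since the two halves of $\gamma_0$ are independent. We claim that
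$$Y_1\sim\mathrm{Exp}(\lambda-\sigma),\qquad Y_2\sim\mathrm{Exp}(\sigma-\rho). \tag{3.7}$$
By symmetry it suffices to treat $Y_1$.

Let $S_n$ be the value of $b_\sigma(1,1)-b_\sigma$ after $n$ steps along the upper half of $\gamma_0+(1,1)$. Then $Y_1=\sup_{n\ge1}S_n$. By Lemma 3.1(ii), the steps of $S$ are independent, and the first is $\mathrm{Exp}(1-\sigma)$. Each later step $\xi$ is an $\mathrm{Exp}(1-\sigma)$ variable with probability $1-\lambda$, and minus an $\mathrm{Exp}(\sigma)$ variable with probability $\lambda$.

If $\lambda=1$, then $Y_1=S_1$ and the claim holds. Otherwise put $\kappa=\lambda-\sigma$ and $c=\mathbb Ee^{\kappa S_1}=(1-\sigma)/(1-\lambda)$. Then
$$\mathbb Ee^{\kappa\xi}=(1-\lambda)c+\frac{\lambda\sigma}{\sigma+\kappa}=1,\qquad \mathbb E\xi=\frac{1-\lambda}{1-\sigma}-\frac\lambda\sigma<0.$$
So $(e^{\kappa S_n})_{n\ge1}$ is a martingale with mean $c$, and it tends to $0$ almost surely.

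Fix $y>0$ and let $H=\inf\{n:S_n>y\}$. Given $H<\infty$, the overshoot $S_H-y$ is $\mathrm{Exp}(1-\sigma)$ by lack of memory. In particular, the martingale stopped at $H$ is dominated by the integrable variable $e^{\kappa y}+e^{\kappa S_H}\mathbf 1\{H<\infty\}$. Optional stopping gives
$$c=\mathbb E\bigl[e^{\kappa S_H};H<\infty\bigr]=c\,e^{\kappa y}\,\mathbb P(Y_1>y),$$
which proves (3.7).

Recall that $\tan\theta=d_V^2$. By Proposition 3.1, $Y_2>Y_1$ implies $V\ge\sigma$, and $Y_2<Y_1$ implies $V\le\sigma$. Therefore
$$\mathbb P(V>\sigma)\le\mathbb P(Y_2>Y_1)=\frac{\lambda-\sigma}{\lambda-\rho}\le\mathbb P(V\ge\sigma).$$
This holds for a dense set of $\sigma\in(\rho,\lambda)$, so $V$ is uniform on $[\rho,\lambda]$. Then $U=1-2V$ is uniform on $[1-2\lambda,1-2\rho]$, and $d_V=(1-U)/(1+U)$. $\square$

**4. Proof of the result on speed.**

PROOF OF THEOREM 3. Put $p_n=\phi_{\lfloor n|q|\rfloor}$. By Theorems 1 and 2, $p_n/n\to q$. Since $G$ increases along the interface, it suffices to show that $G(p_n)/n\to1$.

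For the upper bound we use (3.5). If $\lambda\le\rho$, take $\sigma=\lambda$ for $G^1$ and $\sigma=\rho$ for $G^2$, and note that $\ell_\lambda(q)=\ell_\rho(q)=1$. If $\lambda>\rho$, let $\sigma\to V$ within $D\cap(\rho,\lambda)$, and note that $\ell_\sigma(q)\to1$. In both cases $\limsup G(p_n)/n\le1$.

For the lower bound we use that $G$ is nondecreasing in each coordinate. If $q=e_1$ or $q=e_2$, the strong law for the weights on that axis gives $\liminf G(p_n)/n\ge1$. Otherwise both coordinates of $q$ are positive. It is then enough to find, for each $\varepsilon\in(0,1)$, sites $z_n$ such that $\lim z_n/n$ is smaller than $q$ in both coordinates and $\liminf G(z_n)/n\ge1-\varepsilon$.

If $\lambda\ge\rho$, then $q=v_V$. Take $z_n$ from Lemma 3.2, with $x_n=A_1$, $w=(1-\varepsilon)v_\sigma$ and $\sigma\in D$ close enough to $V$. By (3.2),
$$G(z_n)\ge b_\sigma(z_n)-b_\sigma(A_1)=(1-\varepsilon)n+o(n).$$
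If $\lambda<\rho$, take the sites in (3.6) with $r=d_\lambda d_\rho$, so that $u$ is a positive multiple of $q$. Replace the index $n$ by $\lfloor cn\rfloor$, where $cu=(1-\varepsilon)q$. Since $\ell_\lambda(q)=1$, these sites have the required properties. $\square$
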